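\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\epsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Null}{\mathtt{null}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1\ }}
\newcommand{\topic}[1]{\smallskip\noindent{\em #1\ }}

\title{Optimal One-Pass Sampling and Estimation of Graphlets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-graphlet is a connected induced subgraph on $k$ vertices. For an $n$-vertex graph given as an edge stream and fixed $k$, previous work sampled graphlets and estimated their frequencies with either $O(\log n)$ passes and $O(n\log n)$ words, or $O(1/c)$ passes and $\widetilde O(n^{1+c})$ space. It left open whether a constant number of passes is compatible with near-linear space.

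We show that one pass suffices. First, we sample a uniform $k$-graphlet up to inverse-polynomial error, and estimate the graphlet distribution, using $O(n\log n)+2^kn^{1-1/(k-1)}\polylog n$ bits. Second, we prove that one-pass sampling needs $\Omega(n\log n+2^kn^{1-1/(k-1)})$ bits whenever $k2^k\le n$. Thus the optimal space is $\Theta(n\log n)$ bits for fixed $k$, and one-pass semi-streaming becomes impossible at $k=(1+o(1))\sqrt{\log_2 n}$. Third, for fixed $k$ we give an exactly uniform one-pass sampler using $O(n\log n)$ words in the worst case.
\end{abstract}

\section{Introduction}

The small connected subgraphs of a network give a standard summary of its structure. Their relative frequencies are used to compare networks and as features for graph classification. Counting them exactly is expensive, so the usual approach is to sample them. The difficulty is that a random set of $k$ vertices is rarely connected, while a set grown along edges is far from uniform.

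Bressan~\cite{Bre21} gave an efficient uniform sampler for graphs that fit in memory. Bourreau, Bressan, Chan, Kuang and Sozio~\cite{BBCKS24} brought it to edge streams. Their preprocessing takes $O(\log n)$ passes with $O(n\log n)$ words, or $O(\log n\log\log n)$ passes with $O(n)$ words, and sampling takes $O(k)$ further passes. They also proved that constant-pass algorithms need $\Omega(n)$ space. Bressan, Chan, Kuang and Sozio~\cite{BCKS26} reduced the preprocessing to $O(1/c)$ passes using $\widetilde O(n^{1+c})$ space, for any fixed $c>0$. They pointed out that the known lower bounds do not exclude $O(1)$ passes with $O(n)$ or $O(n\log n)$ memory. We show that a single pass with this memory is enough, and we determine how the space of one-pass algorithms grows with $k$.

\runin{Model and problems.}
The edges of a simple graph $G$ on $[n]=\{1,\ldots,n\}$ arrive once each, in arbitrary order. Let $m$ be the number of edges, and let $\Gamma(v)$ and $d_v$ be the neighborhood and degree of $v$. Logarithms are base $2$. We take $n$ sufficiently large, assume $3\le k\le\log n$, and write
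$$K=k-1.$$
Beyond this range of $k$, our space bound would allow storing the whole graph.

A \emph{graphlet} is a set $S$ of $k$ vertices such that $G[S]$ is connected. Let $\cG$ be the set of graphlets and $N=|\cG|$. Our algorithms detect the case $N=0$, so we assume $N\ge1$. We consider two problems.
\begin{itemize}
\item \emph{Graphlet sampling.} Output a uniformly random $S\in\cG$, together with $G[S]$.
\item \emph{Graphlet estimation.} Approximate $N$ and the \emph{graphlet distribution} $f=(f_H)_H$, where $f_H$ is the fraction of graphlets that induce a graph isomorphic to $H$.
\end{itemize}

\begin{definition}[Perfect and exact samplers]
A sampler is \emph{$\delta$-perfect} if the law of its output is within total variation distance $\delta$ of the uniform distribution on $\cG$; the failure symbol $\Null$ counts as an error. It is \emph{exact with failure probability $\delta$} if it returns $\Null$ with probability at most $\delta$ and, conditioned on not doing so, returns each graphlet with probability exactly $1/N$.
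\end{definition}

\runin{Our results.}
A word has $O(\log n)$ bits. All upper bounds on space hold on every execution and include any random bits that are stored.

\runin{Result 1: One-pass perfect sampling and estimation.}
For every fixed $c>0$ we give a one-pass $n^{-c}$-perfect sampler using
$$O(n\log n)+2^k\,n^{1-1/(k-1)}\polylog n$$
bits (Theorem~\ref{thm:perfect}). With the second term multiplied by $\eps^{-2}$, we estimate $N$ within a factor $1\pm\eps$ and $f$ within $\ell_2$ distance $\eps$ (Theorem~\ref{thm:estimate}). For fixed $k$ and $\eps$, both algorithms use $O(n)$ words, which answers the question of~\cite{BCKS26}. They extend to streams with deletions at a polylogarithmic cost (Theorem~\ref{thm:dynamic}).

The main tool is an inequality of Kruskal--Katona type for connected sets containing a given vertex (Lemma~\ref{lem:kk}). It bounds the probability that a random graphlet contains any prescribed set, and it is what produces the base $2$ in the space bound.

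\runin{Result 2: One-pass exact sampling.}
We give a one-pass exact sampler with constant failure probability using $k^{O(k)}n\log n$ words (Theorem~\ref{thm:exact}). For fixed $k$, this has the exactness and the space of the $O(\log n)$-pass algorithm of~\cite{BBCKS24}. When a large batch of $q$ independent exact samples is wanted, $k+1$ passes and $O(n)+k^{O(k)}q$ words suffice in total (Theorem~\ref{thm:batch}).

\runin{Result 3: Matching lower bounds.}
If $k2^k\le n$, every one-pass $\frac14$-perfect sampler needs
$$\Omega\bigl(n\log n+2^k\,n^{1-1/(k-1)}\bigr)$$
bits (Theorem~\ref{thm:lower}). Once the second term exceeds a large constant times $n$, it is also a lower bound for estimation.

Results 1 and 3 give a sharp threshold. For $k\le\sqrt{\log n}-3\log\log n$, one-pass perfect sampling takes $\Theta(n\log n)$ bits. For $k\ge\sqrt{\log n}+\omega(\log\log n)$ with $k2^k\le n$, it is impossible in $n\polylog n$ bits. We do not know whether the space bound of Result~1 can be attained by an exact sampler, or whether its dependence on $\eps$ is optimal.

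\runin{Related work.}
Besides the streaming algorithms above, the following work is closest to our arguments.

\topic{Graphlet sampling.}
The algorithms of~\cite{Bre21,BBCKS24,BCKS26} choose a root with weight a power of its degree, grow a connected set, and then correct the resulting bias. Our exact samplers follow this scheme. The earlier algorithms first compute a \emph{degree-dominating order} of the vertices, which accounts for their preprocessing passes. We use only the degrees in $G$.

\topic{Subgraph counting in streams.}
Keeping the monochromatic edges of a random coloring is due to Pagh and Tsourakakis~\cite{PT12}; see also~\cite{KP17}. One-pass algorithms are known for the fraction of closed wedges~\cite{JSP13}, which is estimation for $k=3$, and for counting a prescribed pattern~\cite{KMSS12}. Our analysis bounds the overlaps among all graphlets at once, with no assumption on the degrees or on the number of copies of a pattern.

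\topic{Exact sampling.}
Streaming samplers with no error at all were studied in~\cite{JWZ22} for frequency vectors. For similarity graphs, Zhang~\cite{Zha26} stores random witnesses in advance and feeds the resulting coins to a Bernoulli factory~\cite{KO94}, in order to correct the weight of a node that is selected later. We use this deferred correction with coins obtained from min-wise hashing~\cite{BCFM00}. A finite supply of coins leaves a small error. We cancel it with a second sampling branch, a device used for exact edge sampling in~\cite{ENT23}.

\topic{Counting connected sets.}
The random-order argument in Lemma~\ref{lem:kk} is the standard proof of Bollob\'as's set-pair inequality~\cite{Bol65}. Fomin and Villanger~\cite{FV12} proved the corresponding bound on connected sets with a given boundary size. Our conclusion has the shape of Lov\'asz's version of the Kruskal--Katona theorem~\cite{Lov93}, although connected sets are not closed under taking subsets.

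\runin{Roadmap.}
Section~\ref{sec:spread} proves the combinatorial bounds. Section~\ref{sec:perfect} applies them to perfect sampling and estimation. Section~\ref{sec:exact} contains the exact samplers and Section~\ref{sec:lower} the lower bounds. Standard facts are listed in Appendix~\ref{sec:prelim}.

\section{A Kruskal--Katona Bound for Connected Sets}
\label{sec:spread}

\subsection{Trimming and the Degree Norm}

Call a graph \emph{trimmed} if every component that has an edge has at least $k$ vertices. We may assume that the input is trimmed, by placing the following filter in front of the algorithm.

The filter maintains the connected components, and the adjacency matrix of each component with fewer than $k$ vertices. It withholds the edges of such a component and releases them when the component reaches $k$ vertices. All other edges pass through. This takes $O(n\log n+kn)=O(n\log n)$ bits. The released edges form a trimmed graph with the same graphlets and the same induced subgraphs on them. No edge is released if and only if $N=0$.

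Define the \emph{degree norm}
$$R=\Bigl(\sum_v d_v^K\Bigr)^{1/K}.$$

\begin{lemma}\label{lem:norm}
Every graph satisfies $2m\le n^{1-1/K}R$. Every trimmed graph satisfies $N\ge R^K/(kK^K)$.
\end{lemma}

\begin{proof}
The first bound is H\"older's inequality. For the second, a vertex with $d_v\ge K$ lies in at least $\binom{d_v}{K}\ge(d_v/K)^K$ graphlets. A vertex with $1\le d_v<K$ lies in at least one graphlet, since the graph is trimmed. Summing over vertices gives $kN\ge\sum_v(d_v/K)^K$.
\end{proof}

\subsection{Connected Sets Containing Given Vertices}

Let $c_r(u)$ be the number of connected sets of $r+1$ vertices that contain $u$. For real $y$, put $\binom yr=y(y-1)\cdots(y-r+1)/r!$. For $r\ge1$ this is strictly increasing on $y\ge r$. The center of a star with $y$ leaves has $c_r=\binom yr$. The next lemma says that in no graph does $c_r$ grow more slowly.

\begin{lemma}\label{lem:kk}
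Let $r\ge1$ be an integer and $y\ge r$ a real number. If $c_r(u)\ge\binom yr$, then $c_{r+1}(u)\ge\binom y{r+1}$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the family counted by $c_r(u)$. For $S\in\mathcal C$, let $\partial S$ be the set of vertices outside $S$ with a neighbor in $S$, and let $b(S)=|\partial S|$.

Order the vertices uniformly at random. Let $\mathcal E_S$ be the event that all of $S\setminus\{u\}$ precedes all of $\partial S$. It has probability $1/\binom{r+b(S)}{r}$.

These events are disjoint. Indeed, take distinct $S,S'\in\mathcal C$. The set $S'$ is connected, contains $u$, and is not contained in $S$. Hence it has a vertex $w'\in\partial S$. Likewise $S$ has a vertex $w\in\partial S'$, and neither vertex is $u$. The event $\mathcal E_S$ puts $w$ before $w'$, while $\mathcal E_{S'}$ puts $w'$ before $w$. Therefore
$$\sum_{S\in\mathcal C}\binom{r+b(S)}{r}^{-1}\le1 .$$

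The function $b\mapsto\binom{r+b}{r}^{-1}=r!\prod_{i=1}^r(b+i)^{-1}$ is log-convex, and hence convex, on $b\ge0$. Let $\bar b$ be the average of $b(S)$ over $\mathcal C$. Jensen's inequality gives $c_r(u)\le\binom{r+\bar b}{r}$. Since $c_r(u)\ge\binom yr$, we get $\bar b\ge y-r$.

Finally, each pair $(S,w)$ with $S\in\mathcal C$ and $w\in\partial S$ gives a connected set $S\cup\{w\}$ of size $r+2$. Each such set arises at most $r+1$ times, because $w\ne u$. Thus
$$c_{r+1}(u)\ge\frac{c_r(u)\,\bar b}{r+1}\ge\binom yr\frac{y-r}{r+1}=\binom y{r+1}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:contain}
Write $N=\binom yK$ with $y\ge K$. Any set $A$ of $j$ vertices, $1\le j\le k$, is contained in at most $\binom{jy}{k-j}$ graphlets.
\end{lemma}

\begin{proof}
We first show that $c_r(u)\le\binom yr$ for every $u$ and $0\le r\le K$. This is clear for $r=0$. If it fails for some $r\ge1$, then $c_r(u)=\binom{y'}{r}$ with $y'>y$. Repeated use of Lemma~\ref{lem:kk} gives $c_K(u)\ge\binom{y'}K>N$, which is impossible.

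Let $A=\{a_1,\ldots,a_j\}$ and let $S\supseteq A$ be a graphlet. Breadth-first search from $A$ inside $G[S]$ partitions $S$ into $j$ connected sets, the $i$th of which contains $a_i$. So the number of choices for $S$ is at most
$$\sum_{r_1+\cdots+r_j=k-j}\ \prod_{i=1}^jc_{r_i}(a_i)\le\sum_{r_1+\cdots+r_j=k-j}\ \prod_{i=1}^j\binom y{r_i}=\binom{jy}{k-j},$$
by Vandermonde's identity.
\end{proof}

\begin{theorem}\label{thm:spread}
Let $S$ be a uniformly random graphlet of a trimmed graph. For every nonempty vertex set $A$,
$$\Pr[A\subseteq S]\le\Bigl(\frac{5k2^k}{R}\Bigr)^{|A|-1}.$$
\end{theorem}

\begin{proof}
We may assume that $j=|A|$ lies between $2$ and $k$. Define $y$ as in Lemma~\ref{lem:contain}. We claim that
\begin{equation}\label{eq:spread}
\Pr[A\subseteq S]\le(2^kK/y)^{j-1}.
\end{equation}
If $y<K^2$, the right side exceeds $1$. Otherwise $\binom yK\ge(y-K)^K/K!\ge y^K/(4K!)$. Lemma~\ref{lem:contain} then gives
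$$\Pr[A\subseteq S]\le\frac{(jy)^{k-j}}{(k-j)!}\cdot\frac{4K!}{y^K}\le4j^{k-j}\Bigl(\frac Ky\Bigr)^{j-1}.$$
Since $j\le2^{j-1}$, we have $4j^{k-j}\le4\cdot2^{(j-1)(k-2)}\le2^{k(j-1)}$, proving \eqref{eq:spread}.

By Lemma~\ref{lem:norm}, $y^K/K!\ge N\ge R^K/(kK^K)$. Using $K!\ge(K/e)^K$ and $k^{1/K}\le\sqrt3$, we obtain $y\ge R/(e\sqrt3)\ge R/5$. Substituting into \eqref{eq:spread} completes the proof.
\end{proof}

\section{A One-Pass Perfect Sampler}
\label{sec:perfect}

\subsection{Monochromatic Subgraphs}

\runin{The algorithm and intuition.}
Color the vertices at random with $D$ colors and keep the edges whose endpoints have the same color. The graphlets of the retained graph are precisely the monochromatic graphlets of $G$, and each keeps all its induced edges. Every graphlet survives with the same probability $D^{-K}$.

The obstacle is correlation. Graphlets that share several vertices tend to survive together. Theorem~\ref{thm:spread} shows that this effect is small as long as $D$ is somewhat below $R/2^k$. For such $D$, Lemma~\ref{lem:norm} shows that only about $2^kn^{1-1/K}$ edges are kept. The norm $R$ is determined by the degrees and only grows, so we can refine the coloring during the pass.

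Fix an integer $t\ge8$ and a number
\begin{equation}\label{eq:L}
L\ge5k^32^kt^2 .
\end{equation}
Let $\ell=\lceil2\log n\rceil$. A \emph{coloring} is a $kt$-wise independent uniform map $h:[n]\to\{0,1\}^\ell$. We take a random polynomial of degree less than $kt$ over $\mathbb F_{2^\ell}$. At \emph{level} $D$, a power of two, the color of $v$ consists of the first $\log D$ bits of $h(v)$. The algorithm uses the level
\begin{equation}\label{eq:D}
D=\text{the largest power of two that is at most }\max\{1,R/L\},
\end{equation}
computed from the edges seen so far. Since $R\le n^2$, there are enough bits. The level never decreases, so an edge that has been discarded is never needed again.

\runin{The analysis.}
Let $X$ be the number of monochromatic graphlets, and let $\mu=\E[X]=ND^{-K}$.

\begin{lemma}\label{lem:moments}
Suppose that $G$ is trimmed, and that $D=1$ or $D\le R/L$. Then
$$\Var[X]\le\frac{5k^32^k}{L}\,\mu^2\le\frac{\mu^2}{t^2}\qquad\text{and}\qquad\E[X^t]\le(2\mu)^t .$$
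\end{lemma}

\begin{proof}
If $D=1$, then $X=\mu$. Otherwise put $x=5k2^k/L$, so that $x\le(kt)^{-2}$. Let $U$ be a set of at most $k(t-1)$ vertices, and condition on their colors. A graphlet $S$ is then monochromatic with probability at most
$$D^{-K}D^{\max\{0,|S\cap U|-1\}}.$$
By Theorem~\ref{thm:spread}, the fraction of graphlets with $|S\cap U|=j\ge2$ is at most $\binom{|U|}j(x/D)^{j-1}$. Summing over $S$ gives
\begin{equation}\label{eq:cond}
\sum_{S\in\cG}\Pr[S\text{ is monochromatic}\mid h|_U]\le\mu\Bigl(1+\sum_{j\ge2}\frac{|U|^jx^{j-1}}{j!}\Bigr)\le\mu\,(1+|U|^2x),
\end{equation}
where we used $|U|x\le1$ and $\sum_{j\ge2}1/j!<1$.

Taking $U$ to be a graphlet gives $\E[X^2]\le\mu^2(1+k^2x)$, which is the variance bound. For $1\le i<t$, expand $\E[X^{i+1}]$ as a sum over $(i+1)$-tuples of graphlets. Apply \eqref{eq:cond} to the last graphlet, with $U$ the union of the first $i$. This gives $\E[X^{i+1}]\le2\mu\,\E[X^i]$.
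\end{proof}

\begin{lemma}\label{lem:edges}
In any graph with $m$ edges and at any level $D$, the number $Y$ of monochromatic edges satisfies $\Pr[Y>2m/D+4t^2]\le2^{-t}$. At the level \eqref{eq:D}, we have $\Pr[Y>4Ln^{1-1/K}]\le2^{-t}$.
\end{lemma}

\begin{proof}
Fix fewer than $t$ edges and condition on the colors of their endpoints. At most $2t^2$ edges have both ends among these vertices. Every other edge is monochromatic with conditional probability $1/D$. Expanding as before gives $\E[Y^t]\le(m/D+2t^2)^t$, and Markov's inequality proves the first claim.

At the level \eqref{eq:D} we have $D>R/(2L)$. Lemma~\ref{lem:norm} gives $m/D\le Ln^{1-1/K}$, and $2t^2\le L$ by \eqref{eq:L}.
\end{proof}

\subsection{The Sampler}

Choosing a uniform monochromatic graphlet would favor those that survive when $X$ is small. Algorithm~\ref{alg:perfect} removes this bias by accepting a coloring with probability proportional to $X$. A separate group of colorings supplies the normalizing constant.

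\begin{algorithm}[ht]
\caption{One-pass perfect graphlet sampling}\label{alg:perfect}
\DontPrintSemicolon
\KwIn{the edge stream of a trimmed graph, and $\delta\in(0,1/2)$}
\KwOut{a graphlet with its induced edges, or $\Null$}
$t\gets$ the least integer $t\ge8$ with $70tn^22^{-t}\le\delta$, \ $L\gets5k^32^kt^2$\;
draw independent colorings $h_1,\ldots,h_{65t}$, and set $F_1,\ldots,F_{65t}\gets\emptyset$\;
\ForEach{incoming edge $e$}{
update the degrees and the level $D$ by \eqref{eq:D}\;
\For{$i\gets1,\ldots,65t$}{
$F_i\gets$ the edges of $F_i\cup\{e\}$ that are monochromatic under $h_i$ at level $D$\;
\lIf{$|F_i|>4Ln^{1-1/K}$}{\Return $\Null$}
}}
$X_i\gets$ the number of graphlets of $([n],F_i)$, for every $i$\;
$M\gets8\max\{X_1,\ldots,X_t\}$, and \Return $\Null$ if $M=0$\;
\For{$i\gets t+1,\ldots,65t$}{
with probability $\min\{1,X_i/M\}$, \Return a uniform graphlet of $([n],F_i)$\;
}
\Return $\Null$\;
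\end{algorithm}

\begin{theorem}\label{thm:perfect}
For every $\delta\in(0,1/2)$ there is a one-pass $\delta$-perfect graphlet sampler using
$$O\bigl(n\log n+k^32^k\,n^{1-1/K}\log n\,\log^3(n/\delta)\bigr)$$
bits.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:perfect} behind the trimming filter. After each edge, $F_i$ is the set of monochromatic edges seen so far, at a level that does not depend on the colorings. By Lemma~\ref{lem:edges} and a union bound over colorings and prefixes, the cap is exceeded with probability at most $65tn^22^{-t}$. We now analyze the algorithm with the cap removed.

Lemma~\ref{lem:moments} gives $\Pr[X_i>4\mu]\le2^{-t}$ and $\Pr[X_i<\mu/2]\le4/t^2\le1/2$. Hence $4\mu\le M\le32\mu$, except with probability $(t+1)2^{-t}$. Fix such an $M$.

The remaining colorings are independent of $M$ and of each other. Each is accepted with probability $a=\E[\min\{X,M\}]/M$. Since
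$$\E\bigl[X\cdot\mathbf 1[X>4\mu]\bigr]\le\frac{\E[X^t]}{(4\mu)^{t-1}}\le4\mu2^{-t},$$
we have $a\ge(1-\eta)\mu/M\ge1/64$, where $\eta=4\cdot2^{-t}$. Thus all $64t$ of them are rejected with probability at most $e^{-t}$.

A given coloring is accepted and returns a given graphlet with probability at most $D^{-K}/M=\mu/(NM)$. Conditioned on acceptance, each graphlet therefore has probability at most $1/((1-\eta)N)$. Such a distribution is within total variation distance $\eta$ of uniform. The first accepted coloring has this same conditional law. Adding the errors gives at most $(65tn^2+t+6)2^{-t}\le\delta$.

The filter and the degrees use $O(n\log n)$ bits. The edge sets use $O(tLn^{1-1/K}\log n)$ bits, which also covers the colorings, and $t=O(\log(n/\delta))$. Counting and choosing graphlets of a stored graph needs only $O(k\log n)$ extra bits, by enumerating $k$-sets.
\end{proof}

For $\delta=n^{-c}$, the second term is $O_c(2^kn^{1-1/K}\log^7n)$. If $K=\sqrt{\log n}-x$ with $x\ge0$, then $2^Kn^{-1/K}\le2^{-2x}$. So this term is $O_c(n\log n)$ whenever $k\le\sqrt{\log n}-3\log\log n$.

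\subsection{Estimation and Deletions}

\begin{theorem}\label{thm:estimate}
For every $\eps\in(0,1)$ there is a one-pass algorithm using $O(n\log n+\eps^{-2}k^32^kn^{1-1/K}\log^3n)$ bits that, with probability $1-o(1)$, returns $\widehat N$ and $\widehat f$ with $|\widehat N-N|\le\eps N$ and $\|\widehat f-f\|_2\le\eps$.
\end{theorem}

\begin{proof}
Use one coloring, with $t=\lceil3\log n\rceil$ and $L=5k^32^kt^2/\eps^2$. Store the monochromatic edges as before; the cap is exceeded with probability at most $1/n$. Let $X_H$ count the monochromatic graphlets isomorphic to $H$. Return $\widehat N=D^KX$ and $\widehat f_H=X_H/X$.

The indicators that two graphlets $S,S'$ are monochromatic have covariance
$$D^{-2K}\bigl(D^{\max\{0,|S\cap S'|-1\}}-1\bigr)\ge0 .$$
Hence $\sum_H\Var[X_H]\le\Var[X]\le\eps^2\mu^2/t^2$, by Lemma~\ref{lem:moments}. Put $g_H=X_H/\mu$, so that $\E[g]=f$. By Markov's inequality, with probability at least $1-32/t^2$ we have both $\|g-f\|_2\le\eps/4$ and $|X/\mu-1|\le\eps/4$. The latter gives the bound on $\widehat N$. Since $\|f\|_2\le1$,
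$$\|\widehat f-f\|_2\le\frac\mu X\bigl(\|g-f\|_2+|1-X/\mu|\bigr)\le\frac43\cdot\frac\eps2\le\eps.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:dynamic}
If edges may be inserted and deleted, the guarantees of Theorems~\ref{thm:perfect} and~\ref{thm:estimate} can be achieved for the final graph in one pass. The space is $(n+2^kn^{1-1/K})\polylog(n/\delta)$ bits and $(n+\eps^{-2}2^kn^{1-1/K})\polylog n$ bits, respectively.
\end{theorem}

\begin{proof}
Omit the filter and maintain all degrees. At the end, choose $D$ by \eqref{eq:D} with $R$ replaced by
$$R_0=\Bigl(\sum_{v:\,d_v\ge k}d_v^K\Bigr)^{1/K}.$$
Vertices of degree at least $k$ lie in components with at least $k$ vertices. So $R_0$ is at most the degree norm of the graph formed by those components, and Lemma~\ref{lem:moments} still applies.

H\"older's inequality gives $2m\le kn+n^{1-1/K}R_0$. By Lemma~\ref{lem:edges}, a coloring has at most $s=kn+4Ln^{1-1/K}$ monochromatic edges, except with probability $2^{-t}$. For each coloring and each of the $\ell+1$ levels, maintain the sketch of Lemma~\ref{lem:sparse} for the monochromatic edges. Decode the sketches at level $D$ and proceed as before.
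\end{proof}

\section{A One-Pass Exact Sampler}
\label{sec:exact}

\subsection{Background and Technical Overview}

The error of Algorithm~\ref{alg:perfect} comes from rare events that depend on the whole graph, and the algorithm cannot compute their probabilities. We now design a sampler whose error on a graphlet $S$ depends only on the edges incident to $S$ and on $R$. Such an error can be repaired.

Fix a random order of the vertices, and let every vertex remember its first neighbor in that order. For any set of vertices, these records reveal a uniform element of the union of their neighborhoods. They also reveal which members of the set are adjacent to that element. With $K$ independent orders we can therefore grow a graphlet after the pass has ended, and learn all its induced edges.

The probability of growing a particular sequence involves the sizes of the neighborhood unions, which we do not know. Further random orders provide coins whose biases are inversely proportional to these sizes. A rejection step based on the coins cancels the unknown factors almost exactly. To supply the missing probability, a second kind of trial guesses a $k$-set before the pass and records all its incident edges. The guess is rarely right, but the amount to be supplied is smaller still.

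\subsection{The One-Pass Algorithm}

Assume that $G$ is trimmed, and let $W=R^K=\sum_vd_v^K$. The \emph{canonical order} $x_0,\ldots,x_K$ of a graphlet $S$ is defined as follows. The vertex $x_0$ has maximum degree in $G$ among the vertices of $S$, with ties broken by label. For $i\ge1$, $x_i$ is the smallest unused vertex of $S$ adjacent to an earlier one. For $1\le i\le K$ put
$$U_i=\Gamma(x_0)\cup\cdots\cup\Gamma(x_{i-1}),\qquad z_i=\frac{d_{x_0}}{|U_i|}.$$
Since $x_0$ has maximum degree, $1/K\le z_i\le1$.

Let $T=\lceil16k^2\ln n\rceil$. For $Z\sim\operatorname{Binomial}(T,z)$, define
$$\rho(z)=z\,\E\Bigl[\min\Bigl\{2K,\frac{T+1}{Z+1}\Bigr\}\Bigr],\qquad\text{and set}\qquad\rho(S)=\prod_{i=1}^K\rho(z_i).$$

\begin{lemma}\label{lem:rho}
Every graphlet $S$ satisfies $1-n^{-k}\le\rho(S)\le1$.
\end{lemma}

\begin{proof}
Let $z\in[1/K,1]$. The identity $\frac{T+1}{j+1}\binom Tj=\binom{T+1}{j+1}$ gives
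$$z\,\E\Bigl[\frac{T+1}{Z+1}\Bigr]=1-(1-z)^{T+1}.$$
In particular $\rho(z)\le1$. Truncation at $2K$ matters only if $Z<T/(2K)\le Tz/2$. By the Chernoff bound, this has probability at most $e^{-T/(8K)}$, and in that event it removes at most $T+1$. Thus $1-\rho(z)\le(T+2)e^{-T/(8K)}$. It follows that $1-\rho(S)\le K(T+2)n^{-2k}\le n^{-k}$.
\end{proof}

\runin{The algorithm.}
Each trial is one of the following two kinds, chosen by a fair coin before the pass. A trial either returns a graphlet or fails.

\topic{Growth trial.}
Draw independent uniform permutations $\sigma_i$ and $\tau_{i,a}$ of $[n]$, for $i\in[K]$ and $a\in[T]$. During the pass, store the first neighbor of every vertex under each permutation. After the pass, do the following.
\begin{enumerate}
\item Choose $x_0=v$ with probability $d_v^K/W$.
\item For $i=1,\ldots,K$, let $x_i$ be the $\sigma_i$-first vertex of $U_i=\bigcup_{j<i}\Gamma(x_j)$. It is the earliest of the stored $\sigma_i$-first neighbors of $x_0,\ldots,x_{i-1}$. For $j<i$, it is adjacent to $x_j$ exactly when it is the stored $\sigma_i$-first neighbor of $x_j$.
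\item Fail unless $x_0,\ldots,x_K$ are distinct and form the canonical order of $S=\{x_0,\ldots,x_K\}$.
\item Let $Z_i$ count the indices $a$ for which the $\tau_{i,a}$-first vertex of $U_i$ is the $\tau_{i,a}$-first neighbor of $x_0$. Return $S$ and $G[S]$ with probability
$$\prod_{i=1}^K\min\Bigl\{1,\frac{T+1}{2K(Z_i+1)}\Bigr\}.$$
\end{enumerate}

\topic{Repair trial.}
Draw a uniform $k$-set $S$ before the pass, and store all edges incident to it, using $kn$ bits. If $S$ is a graphlet, compute $\rho(S)$ from these edges. Return $S$ and $G[S]$ with probability
$$\binom nk\frac{1-\rho(S)}{(2K)^KW}.$$
This number lies in $[0,1]$ by Lemma~\ref{lem:rho} and $W\ge1$.

\runin{The analysis.}

\begin{lemma}\label{lem:trial}
A trial returns each graphlet with probability exactly $1/(2(2K)^KW)$.
\end{lemma}

\begin{proof}
Fix a graphlet $S$ with canonical order $x_0,\ldots,x_K$. In a growth trial, the $i$th vertex is uniform in $U_i$ given the earlier ones, because $\sigma_i$ is independent of them. The trial therefore produces this sequence with probability
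$$\frac{d_{x_0}^K}{W}\prod_{i=1}^K\frac1{|U_i|}=\frac1W\prod_{i=1}^Kz_i .$$
Given the sequence, the $\tau_{i,a}$-first vertex of $U_i$ lies in $\Gamma(x_0)$ with probability $z_i$. So the $Z_i$ are independent and $Z_i\sim\operatorname{Binomial}(T,z_i)$. Step~4 accepts with probability $\prod_i\rho(z_i)/(2Kz_i)$.

Thus a growth trial returns $S$ with probability $\rho(S)/((2K)^KW)$. A repair trial returns it with probability $(1-\rho(S))/((2K)^KW)$. Averaging the two proves the lemma.
\end{proof}

\begin{theorem}\label{thm:exact}
For every $\delta\in(0,1/2)$ there is a one-pass exact graphlet sampler with failure probability $\delta$ that uses $k^{O(k)}n\log n\log(1/\delta)$ words.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:norm} and~\ref{lem:trial}, a trial succeeds with probability at least $1/(2k(2K^2)^K)$, and its output is then uniform. Run $\lceil2k(2K^2)^K\ln(1/\delta)\rceil$ independent trials in parallel behind the filter, and return the first success. The output is exactly uniform conditioned on success, and all trials fail with probability at most $\delta$.

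A trial stores at most $K(T+1)$ permutations and as many tables of first neighbors. This is $O(k^3n\log n)$ words. Every probability used is a rational number of bit length polynomial in $k$ and $\log n$. All random choices can therefore be made exactly from fair bits, by rejection, within the same space.
\end{proof}

\subsection{Many Samples}

With more passes, a trial no longer needs to store anything for each vertex.

\begin{theorem}\label{thm:batch}
In $k+1$ passes and $O(n)+k^{O(k)}(q+\log(1/\delta))$ words, one can return $q$ independent exactly uniform graphlets, or fail with probability at most $\delta$.
\end{theorem}

\begin{proof}
The first pass computes the components and degrees. Ignore the components with fewer than $k$ vertices. A trial chooses $x_0=v$ with probability $d_v^K/W$, and then performs $K$ steps, one per pass.

In step $i$, it draws $j_i$ uniformly from $\{0,\ldots,K-1\}$. It fails if $j_i\ge i$ or $d_{x_{j_i}}>d_{x_0}$. Otherwise it continues with probability $d_{x_{j_i}}/d_{x_0}$, and draws a uniform neighbor $x_i$ of $x_{j_i}$ by reservoir sampling. A final pass finds the induced edges. The trial succeeds if the vertices form the canonical order of a graphlet, and each $j_i$ is the least index of a neighbor of $x_i$ in that order.

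Each graphlet arises from exactly one sequence of choices, of probability $(d_{x_0}^K/W)(Kd_{x_0})^{-K}=1/(K^KW)$. By Lemma~\ref{lem:norm}, a trial succeeds with probability at least $1/(kK^{2K})$. It uses $O(k^2)$ words. Run $k^{O(k)}(q+\log(1/\delta))$ trials in parallel and return the first $q$ successes. The Chernoff bound controls the failure probability.
\end{proof}

\section{One-Pass Lower Bounds}
\label{sec:lower}

\begin{theorem}\label{thm:lower}
Suppose that $k2^k\le n$.
\begin{enumerate}
\item Every one-pass $\frac14$-perfect graphlet sampler needs $\Omega(n\log n+2^kn^{1-1/K})$ bits, even if it only outputs the vertex set.
\item If also $2^k\ge2^{22}n^{1/K}$, then $\Omega(2^kn^{1-1/K})$ bits are needed in one pass to estimate $N$ within a factor of $2$, or the frequency of the $k$-vertex star within additive error $1/3$, with probability $2/3$.
\end{enumerate}
\end{theorem}

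If $K=\sqrt{\log n}+x$ with $x\ge0$, then $2^Kn^{-1/K}\ge2^x$. This gives the upper half of the threshold stated in the introduction.

\subsection{Proof Overview}

We reduce from \textsc{Index}. Alice encodes her bits as the edges of a bipartite graph of degree at most $d$. To query a pair $u,v$, Bob attaches $\Delta$ new leaves to each of them.

If $u$ and $v$ are adjacent, a graphlet containing both can take its other vertices from $2\Delta$ leaves. This gains a factor of about $2^k$ over using one star, and loses a factor of about $\Delta/k$ because one fewer leaf is chosen. Hence the single edge $uv$ controls most graphlets for $\Delta$ as large as a constant times $k2^k$. Alice's graph contributes few graphlets as long as $d$ is well below $\Delta/(kn^{1/K})$. She can therefore encode about $2^kn^{1-1/K}$ bits.

\subsection{The Hard Instance}

Assume $2^{22}n^{1/K}\le2^k\le n/k$, and set
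$$\Delta=K2^{k-9},\qquad d=\Bigl\lfloor\frac{\Delta}{2^{12}k\,n^{1/K}}\Bigr\rfloor,\qquad B=\binom\Delta K .$$
Then $k\ge22$, $k^2\le\Delta\le n/4$, $d\ge1$, and $d=\Omega(2^kn^{-1/K})$.

Alice's graph $G_A$ consists of $\lfloor n/(4d)\rfloor$ disjoint bipartite graphs, each with $d$ vertices on each side. Each of the $\Omega(nd)$ possible edges encodes one bit. Bob's index is a pair $u,v$ on opposite sides of one block. We call $u$ and $v$ the \emph{hubs}. He attaches $\Delta$ new leaves to each hub. The resulting graph uses at most $n$ vertices.

\begin{lemma}\label{lem:gap}
If $uv$ is not an edge, then $N\le2.03B$, and at least $98\%$ of the graphlets are stars containing exactly one hub. If $uv$ is an edge, then $N\ge128B$, and at least $98\%$ of the graphlets contain both hubs and are not stars.
\end{lemma}

\begin{proof}
Let $P=\binom{2\Delta}{k-2}$. Since $\Delta\ge k^2$,
$$\frac{P}{\binom\Delta{k-2}}=2^{k-2}\prod_{i=0}^{k-3}\Bigl(1+\frac i{2(\Delta-i)}\Bigr)\in[2^{k-2},2^{k-1}],\qquad\frac B{\binom\Delta{k-2}}=\frac{\Delta-k+2}{K}\in[2^{k-10},2^{k-9}].$$
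Hence $128B\le P\le512B$. Put $\gamma=16dk/\Delta\le2^{-8}$. For $a\in\{\Delta,2\Delta\}$ and $1\le r\le K$, we will use
\begin{equation}\label{eq:ratio}
\binom a{r-1}\le\frac{2k}\Delta\binom ar .
\end{equation}

The \emph{core} of a graphlet is its intersection with the vertex set of $G_A$. The core is nonempty and connected in $G_A$. We count three classes using Lemma~\ref{lem:trees} and \eqref{eq:ratio}.
\begin{itemize}
\item[(a)] The core is a single hub. There are exactly $2B$ such graphlets, and all are stars.
\item[(b)] The graphlet contains no hub. There are at most $n(4d)^K\le2^{-10}(\Delta/K)^K\le2^{-10}B$ of these.
\item[(c)] The core has at least two vertices and contains a hub to which all new leaves of the graphlet are attached. Their number is at most
$$2\sum_{s=2}^k(4d)^{s-1}\binom\Delta{k-s}\le2B\sum_{i\ge1}(\gamma/2)^i\le2^{-7}B .$$
\end{itemize}
These classes contain at most $2.01B$ graphlets in total. They include every graphlet that misses a hub. They also include every star, since a new leaf in a star must be attached to its center.

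If $uv$ is an edge, the two hubs and any $k-2$ new leaves form a graphlet. So $N\ge P\ge128B$, and classes (a)--(c) make up less than $2\%$ of the graphlets.

Suppose that $uv$ is not an edge. Since $G_A$ is bipartite, a core containing both hubs has size $s\ge4$. Identifying $u$ with $v$ gives a graph of maximum degree at most $2d$. By Lemma~\ref{lem:trees}, there are at most $(8d)^{s-2}$ such cores of size $s$. The number of graphlets containing both hubs is thus at most
$$\sum_{s=4}^k(8d)^{s-2}\binom{2\Delta}{k-s}\le P\sum_{i\ge2}\gamma^i\le2\gamma^2P\le2^{-6}B .$$
Therefore $N\le2.03B$, and class (a) makes up more than $98\%$ of the graphlets.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
First suppose that $2^k\ge2^{22}n^{1/K}$. Alice runs the algorithm on $G_A$ and sends its memory to Bob, who appends his edges. Given a sample, Bob declares $uv$ present if the sample contains both hubs. By Lemma~\ref{lem:gap}, he errs with probability at most $0.25+0.02<1/3$. Given an estimate, he compares it with $16B$ in the case of $N$, and with $1/2$ in the case of the star frequency. In each case he solves \textsc{Index} on $\Omega(nd)$ bits. Lemma~\ref{lem:index} gives the bound $\Omega(2^kn^{1-1/K})$.

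For smaller $k$ this term is $O(n)$. It remains to prove that samplers need $\Omega(n\log n)$ bits for every $k$. Let $r=\lfloor n/4\rfloor$. Alice draws a uniform permutation $\pi$ of $[r]$ and streams the matching $\{a_ib_{\pi(i)}:i\in[r]\}$. For any $i$, Bob can attach a path of $k-2$ new vertices to $a_i$. The resulting graph has exactly one graphlet, and it contains $b_{\pi(i)}$. So Bob recovers $\pi(i)$ with probability at least $3/4$.

Let $\Pi$ be Alice's message and $Q$ the public randomness. Fano's inequality gives $H(\pi(i)\mid\Pi,Q)\le1+\frac14\log r$ for every $i$. By subadditivity of entropy, the message length is at least
$$I(\pi;\Pi\mid Q)\ge\log(r!)-r\Bigl(1+\frac14\log r\Bigr)=\Omega(n\log n).\qedhere$$
\end{proof}

\appendix
\section{Preliminaries}
\label{sec:prelim}

\runin{Probability and information.}
We use the Chernoff bound $\Pr[Z\le\E[Z]/2]\le e^{-\E[Z]/8}$ for binomial $Z$. We use Fano's inequality in the following form. If a variable $V$ with at most $r$ values can be guessed from $Y$ with error probability at most $\eta$, then $H(V\mid Y)\le1+\eta\log r$.

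\begin{lemma}[\cite{KNR99}]\label{lem:index}
In \textsc{Index}, Alice holds $x\in\{0,1\}^r$ and Bob holds $i\in[r]$. Any public-coin protocol in which Alice sends one message and Bob outputs $x_i$ with probability at least $2/3$ uses $\Omega(r)$ bits.
\end{lemma}

\runin{Counting and sketching.}
The last two facts are standard.

\begin{lemma}\label{lem:trees}
In a graph of maximum degree at most $d$, at most $(4d)^{s-1}$ connected sets of $s$ vertices contain a given vertex.
\end{lemma}

\begin{proof}
Each such set is spanned by an ordered tree with $s-1$ edges rooted at the given vertex. There are at most $4^{s-1}$ shapes, and each has at most $d^{s-1}$ embeddings.
\end{proof}

\begin{lemma}\label{lem:sparse}
There is a deterministic sketch of $O(s\log n)$ bits, maintained under edge insertions and deletions, from which the final edge set can be recovered whenever it has at most $s$ edges.
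\end{lemma}

\begin{proof}
Identify the possible edges with distinct nonzero elements of a prime field of size $O(n^2)$. Maintain the power sums $\sum_e e^j$ over the current edges, for $0\le j<2s$. Any $2s$ columns of the corresponding Vandermonde matrix are linearly independent. Hence two different sets of at most $s$ edges have different sketches, and enumerating such sets recovers the right one within the stated space.
\end{proof}

\end{document}
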